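# Higher Orbifolds, Finite Loop Spaces and Foliations of Closed Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the structure of differentiable ∞-orbifolds in the sense of Carchedi, and solve the presentation problem for them. A smooth ∞-étendue has proper diagonal exactly when it is a locally constant gerbe over an ordinary orbifold whose stalks are classifying spaces of connected finite loop spaces. A compact ∞-orbifold is, through any prescribed degree, the leaf space of a foliation of a closed manifold if and only if one class in its third rational cohomology is a product of twisted classes of degrees one and two. The non-abelian part of the isotropy never obstructs. We show that a fibration whose fibre is the classifying space of a connected finite loop space with finite fundamental group becomes trivial on a tower of principal bundles with compact Lie structure groups.

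# 1. Introduction

Orbifolds were defined by Satake [Sa] through local charts, but most of what is known about them rests on a global description. An effective orbifold is the quotient of its frame bundle by an orthogonal group. Whether ineffective orbifolds are also global quotients was studied by Henriques and Metzler [HM] and settled by Pardon [Pa]. In particular, every compact orbifold is the leaf space of a foliation of a closed manifold, and the leaves can be taken to be compact.

Carchedi [C1] introduced higher orbifolds as ringed ∞-topoi which are locally Euclidean and have proper diagonal. He identified the 1-truncated ones with ordinary orbifolds and left the general theory for later work. Two questions come first. What does a higher orbifold look like locally? Does it come from a closed manifold, as an ordinary one does? We answer both.

The local answer is that the isotropy ∞-groups are the *finite loop spaces* of homotopy theory. These include the homotopy types of compact Lie groups. They also include uncountably many other loop structures on $S^3$ [Re], and examples which are not even rationally Lie [ABGP]. The constructions of Satake and Pardon use representations of the isotropy groups, so they do not apply. Nevertheless, we find that the only obstruction to a global presentation is abelian.

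## 1.1 Overview of our approach

Properness of the diagonal forces the higher isotropy to be locally constant. An ∞-orbifold $\mathscr X$ is therefore an ordinary orbifold $\mathscr O$ together with a fibration over the homotopy type of $\mathscr O$. Its fibre is $B\Lambda$, for a connected finite loop space $\Lambda$. To map a manifold to $\mathscr X$ is to find a section of this fibration.

Ordinary obstruction theory is of little use here, since the homotopy groups of $B\Lambda$ are as complicated as those of spheres. We study instead the space of self-equivalences of $B\Lambda$. By the theory of $p$-compact groups it is very small at each prime. Integrally it has uncountable homotopy groups, but these are rational vector spaces, and they contribute obstructions only in even degrees. Such obstructions vanish on frame bundles. What remains is one class of degree three, coming from the free part of $\pi_1\Lambda$.

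## 1.2 Organization and Main Results

Chapter 2 collects the results we use on proper morphisms and finite loop spaces. In Chapter 3 we prove the following.

**Theorem A.** *A smooth ∞-étendue $\mathscr X$ is an ∞-orbifold if and only if its 1-truncation $\mathscr O$ is an orbifold and $\mathscr X\to\mathscr O$ is a locally constant sheaf whose stalks are classifying spaces of connected finite loop spaces. In that case $\mathscr X$ is locally of the form $\mathbb R^n/G$, where $G$ is a finite loop space acting linearly through $\pi_0G$.*

Chapter 4 contains the main homotopy-theoretic result. It is a non-abelian analogue of Serre's theorem that torsion classes in $H^3$ come from projective bundles.

**Theorem B.** *Let $\Lambda$ be a connected finite loop space with finite fundamental group. Every fibration with fibre $B\Lambda$ over a closed manifold becomes trivial after pullback along a finite tower of principal bundles with compact Lie structure groups.*

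For a general ∞-orbifold, the groups $\pi_1\Lambda/\text{torsion}$ form a local system $L$ on $\mathscr O$, and $\mathscr X$ has a *Dixmier–Douady class* $e(\mathscr X)\in H^3(\mathscr O;L)$. An *$N$-presentation* of $\mathscr X$ is a map $M\to\mathscr X$ from a closed manifold such that $M\to\mathscr O$ is a submersion and each fibre of this submersion maps to $B\Lambda$ by an $N$-connected map. The fibres foliate $M$, and $\mathscr X$ records the homotopy types of the leaves in degrees below $N$. In Chapter 5 we prove:

**Theorem C.** *For a compact connected ∞-orbifold $\mathscr X$ the following are equivalent.*

1. *There is a map $M\to\mathscr X$ from a non-empty closed manifold such that $M\to\mathscr O$ is a submersion.*
2. *$\mathscr X$ has an $N$-presentation for every $N$.*
3. *There are a local system $W$ of finitely generated free abelian groups on $\mathscr O$, and classes $a\in H^1(\mathscr O;\operatorname{Hom}(W,L)\otimes\mathbb Q)$ and $b\in H^2(\mathscr O;W\otimes\mathbb Q)$, such that $e(\mathscr X)=a\smile b$ rationally.*

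In particular, $\mathscr X$ has presentations whenever $\pi_1\Lambda$ is finite, and the existence of presentations depends only on the 2-truncation of $\mathscr X$. Chapter 6 gives examples on both sides.

When $\Lambda$ is a circle, condition 1 asks whether a gerbe can be realized as a bundle gerbe on a bundle with compact fibres. Murray and Stevenson [MS] and Roberts [Ro] showed that non-torsion classes are obstructed in many cases. Mathai and Melrose [MM] showed that classes which decompose on a finite cover can be realized. Our treatment of the class of degree three continues that work. The part specific to higher orbifolds is Theorems A and B, which reduce the general problem to this class.

We make no progress on what is probably the deepest question raised by [C1], the homotopy type of the universal smooth étendue, which is Haefliger's classifying space [C2].

## 1.3 Conventions and Notations

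We use the language of [HTT] and [C1].

- A space is *finitely dominated* if it is a compact object of the ∞-category $\mathbf{Gpd}_\infty$ of spaces. A *finite loop space* is an ∞-group with finitely dominated underlying space.
- A map is *$N$-connected* if its homotopy fibres are $(N-1)$-connected.
- An *orbifold* is the stack of a proper étale Lie groupoid with Hausdorff arrow space. It need not be effective. An ∞-orbifold is compact, or connected, if the orbit space of its 1-truncation is.
- A *compact bundle* is a smooth fibre bundle whose fibres are non-empty closed manifolds. Compact bundles over closed manifolds compose, by Ehresmann's theorem.
- A *lattice system* is a local system of finitely generated free abelian groups. An *arithmetic system* is a rational local system isomorphic to $W\otimes\mathbb Q$ for a lattice system $W$.
- We write $\mathbb A=\widehat{\mathbb Z}\otimes\mathbb Q$.

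# 2. Preliminaries

## 2.1 Étendues and proper morphisms

By [C1, §6.1], smooth ∞-étendues and their local diffeomorphisms form the ∞-topos $\mathbb U$ of sheaves on the site of manifolds and local diffeomorphisms. The underlying ∞-topos of $\mathscr X$ is $\mathbb U/\mathscr X$. We take truncations in $\mathbb U$. The 1-truncated objects are the ordinary étale stacks.

An *∞-orbifold* is a smooth ∞-étendue whose diagonal is a proper morphism of ∞-topoi [HTT, 7.3.1.4]. Properness means that the direct image commutes with base change, and continues to do so after any base change. We use the following facts.

- **(P1)** Proper morphisms are closed under composition and base change [HTT, 7.3.1.6].
- **(P2)** Proper maps of locally compact Hausdorff spaces induce proper morphisms. For such spaces, passing to sheaves preserves finite products [HTT, 7.3.1.16, 7.3.3.9].
- **(P3)** The morphism $\mathbf{Gpd}_\infty/K\to\mathbf{Gpd}_\infty$ is proper if and only if $K$ is finitely dominated. Properness is local on the target. Both statements follow from the identification of proper with compact morphisms by Martini and Wolf [MW].

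Locally constant sheaves of spaces on a manifold or an orbifold are the same as fibrations over its homotopy type ([HA, A.1.15], [C2]). We pass between the two without comment.

## 2.2 Finite loop spaces

**Lemma 2.2.1.** *Let $\Lambda$ be a connected finite loop space, and put $L=\pi_1\Lambda/\mathrm{torsion}$. The fibre of $B\Lambda\to K(L,2)$ is $B\Lambda'$, where $\Lambda'$ is a connected finite loop space with finite fundamental group. As a space, $\Lambda\simeq\Lambda'\times K(L,1)$.*

*Proof.* The group $\pi_1\Lambda$ is finitely generated and abelian, and $\Lambda'$ is the covering of $\Lambda$ corresponding to its torsion subgroup. Choose loops representing a basis of $L$. Their product is a map from the torus $K(L,1)$ to $\Lambda$. Multiplication $\Lambda'\times K(L,1)\to\Lambda$ is an isomorphism on homotopy groups. So $\Lambda'$ is a retract of $\Lambda$, and is finitely dominated. ∎

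Let $\Lambda$ be a connected finite loop space and $F=B\Lambda$. Then $F$ is simply connected and of finite type. Its rational cohomology is polynomial on generators of even degrees $2d_1,\dots,2d_r$, so that $F_{\mathbb Q}\simeq\prod_iK(\mathbb Q,2d_i)$.

For each prime $p$, the completion $F_p$ is the classifying space of a connected $p$-compact group. It has a maximal torus with lattice $L_p$, and a Weyl group $W_p$. Put $V_p=L_p\otimes\mathbb Q$.

**Theorem 2.2.2** (Dwyer–Wilkerson [DW1, 9.7], [DW2]; Andersen–Grodal [AG, Theorem 1.2]).

1. *$W_p$ is a finite subgroup of $\mathrm{GL}(V_p)$ generated by reflections. Restriction to the torus identifies $H^*(F;\mathbb Q)\otimes\mathbb Q_p$ with the ring of $W_p$-invariant polynomials on $V_p$.*
2. *A self-equivalence of $F_p$ lifts to an automorphism $\alpha$ of the torus normalizing $W_p$. It is homotopic to the identity if $\alpha\in W_p$.*
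3. *The identity component of $\operatorname{Aut}(F_p)$ is $BZ_p$, where $Z_p$ is the centre. The discrete approximation of $Z_p$ is a subgroup of $(L_p\otimes\mathbb Z/p^\infty)^{W_p}$.*

By part 1 and the theorem of Chevalley, Shephard and Todd, the order of $W_p$ is $w=d_1\cdots d_r$. This number does not depend on $p$.

# 3. The Local Structure of ∞-Orbifolds

## 3.1 Proper étale morphisms

The next lemma is an unstable relative of Harr's description of compact sheaves [Ha].

**Lemma 3.1.1.** *Let $A$ be a sheaf of spaces on a manifold $U$, and suppose that $q:\operatorname{Sh}_\infty(U)/A\to\operatorname{Sh}_\infty(U)$ is proper. Then $A$ is locally constant, with finitely dominated stalks.*

*Proof.* Fix $x\in U$ and put $K=A_x$. The base change of $q$ to $x$ is $\mathbf{Gpd}_\infty/K\to\mathbf{Gpd}_\infty$. So $K$ is finitely dominated, by (P1) and (P3).

The functor $q_*q^*$ is the internal mapping object $\underline{\operatorname{Hom}}(A,-)$. Base change to $x$ therefore gives
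$$\underline{\operatorname{Hom}}(A,A')_x\simeq\operatorname{Hom}(A_x,A'_x)$$
for every sheaf $A'$. The same formula holds with the constant sheaf $\underline K$ in place of $A$, because $K$ is compact.

Hence the identity of $K$ extends to maps $\underline K\to A$ and $A\to\underline K$ near $x$. By the same formulas, both composites are homotopic to the identity on a smaller neighbourhood. ∎

## 3.2 The structure theorem

*Proof of Theorem A.* Choose an étale cover $U\to\mathscr X$ by a disjoint union of Euclidean spaces. Put $R=U\times_{\mathscr X}U$, with étale projections $s,t:R\to U$. Its 0-truncation is $R_0=U\times_{\mathscr O}U$. This is the arrow space of an étale groupoid presenting $\mathscr O$, a priori not Hausdorff. We regard $R$ as a sheaf on $U$ by means of $s$. The map $t$ factors through $R_0$.

Suppose that the diagonal of $\mathscr X$ is proper. Then so is its base change $(s,t):R\to U\times U$. For a compact set $C\subset U$, let $R_C=t^{-1}(C)$ be the corresponding closed subtopos. By (P1) and (P2), the map $s:R_C\to U$ is proper. Its fibre over $x$ is the slice over the union of those components of the stalk $R_x$ which $t$ sends into $C$. By (P3), there are only finitely many such components.

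Fix $x,y\in U$. By this finiteness, we can choose a closed ball $C$ centred at $y$ such that no component of $R_x$ is sent into $\partial C$. Then $s:R_{\partial C}\to U$ is proper and has empty fibre over $x$. Apply base change to the initial sheaf on $R_{\partial C}$. Its direct image has contractible stalk at $x$, and so has a section over a neighbourhood $U'$ of $x$. This says that $R_{\partial C}$ is empty over $U'$.

Over $U'$, therefore, $R_C$ coincides with the open subtopos $t^{-1}(\operatorname{int}C)$. It is then both proper and étale over $U'$. By Lemma 3.1.1, after shrinking $U'$,
$$(s,t)^{-1}(U'\times\operatorname{int}C)\simeq U'\times K\tag{3.1}$$
over $U'$, with $K$ finitely dominated.

It follows that the part of $R_0$ over $U'\times\operatorname{int}C$ is a finite disjoint union of graphs of maps $U'\to\operatorname{int}C$. Since $(x,y)$ was arbitrary, $R_0$ is Hausdorff and $R_0\to U\times U$ is proper. So $\mathscr O$ is an orbifold. It also follows from (3.1) that $R\to R_0$ is locally constant, with connected, finitely dominated stalks.

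Now consider the sheaf $\mathscr X\times_{\mathscr O}U$ on $U$. It is connected and has a canonical section. Its loop sheaf is the restriction of $R\to R_0$ to the units, which is locally constant. On a Euclidean space, the locally constant sheaves form a full subcategory closed under finite products and colimits. The bar construction therefore shows that $\mathscr X\times_{\mathscr O}U$ is locally constant. Its stalks are classifying spaces of connected finite loop spaces.

Conversely, suppose that $\mathscr X\to\mathscr O$ has the stated form. Then $R\to R_0$ is locally constant with finitely dominated stalks, so it is proper by (P1) and (P3). The map $R_0\to U\times U$ is proper by (P2). Thus the diagonal of $\mathscr X$ becomes proper on the cover $U\times U$, and it is proper by (P3).

Finally, $\mathscr O$ is covered by linear charts $\mathbb R^n/\Gamma$ with $\Gamma$ finite. Such a chart has the homotopy type of $B\Gamma$. Over it, $\mathscr X$ is given by a fibration $B\Lambda\to BG\to B\Gamma$, where $G$ is a finite loop space with $\pi_0G=\Gamma$. That is, it is $\mathbb R^n/G$. ∎

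**Corollary 3.2.1.** *If an ∞-orbifold is $n$-truncated for some finite $n$, then it is 2-truncated, and the identity components of its isotropy groups are homotopy tori. If its isotropy groups are π-finite, it is an ordinary orbifold.*

*Proof.* In the notation of Lemma 2.2.1, the universal cover of $\Lambda'$ is a simply connected finite complex with finitely many non-zero homotopy groups. It is contractible by the theorem of Serre and McGibbon–Neisendorfer [MN]. So $\Lambda'$ is a finitely dominated classifying space of a finite group, and is contractible. Hence $\Lambda$ is a torus. A π-finite torus is a point. ∎

**Remark 3.2.2.** A remark in [C1, §6.1] describes the isotropy ∞-groups of an ∞-orbifold as finite. This is correct if "finite" means finitely dominated. It does not mean that the homotopy groups are finite.

## 3.3 The Dixmier–Douady class

From now on $\mathscr X$ is a connected ∞-orbifold, and $F=B\Lambda$ is the stalk of $\mathscr X\to\mathscr O$. For a map $g:Y\to\mathscr O$ from a manifold, the pullback of $\mathscr X$ is a fibration $E_Y\to Y$ with fibre $F$. Lifts of $g$ to $\mathscr X$ are sections of $E_Y$.

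The groups $\pi_2F/\mathrm{torsion}$ form a lattice system $L$ on $\mathscr O$. The natural map $F\to K(L,2)$, applied fibrewise, gives a map $\mathscr X\to\mathscr X^{\mathrm{ab}}$ over $\mathscr O$. The stalks of $\mathscr X^{\mathrm{ab}}$ are $K(L,2)$.

**Definition 3.3.1.** The **Dixmier–Douady class** $e(\mathscr X)\in H^3(\mathscr O;L)$ is the class of $\mathscr X^{\mathrm{ab}}$.

The pullback $E_Y^{\mathrm{ab}}$ of $\mathscr X^{\mathrm{ab}}$ has a section if and only if $g^*e(\mathscr X)=0$.

# 4. Fibrations with Fibre $B\Lambda$

Throughout this chapter, $\Lambda$ is a connected finite loop space with finite fundamental group, and $F=B\Lambda$.

## 4.1 Self-equivalences

**Proposition 4.1.1.** *The space $\operatorname{Aut}(F)$ has the following homotopy groups.*

1. *$\pi_0$ is finite.*
2. *$\pi_1$ is the direct sum of a finite group and a rational vector space.*
3. *For even $j\geq2$, $\pi_j=0$.*
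4. *For odd $j\geq3$, $\pi_j$ is a rational vector space, and it vanishes for large $j$.*

*Proof.* Put $\widehat F=\prod_pF_p$. Mapping $F$ into Sullivan's arithmetic square gives a pullback
$$\operatorname{Hom}(F,F)\simeq\widehat{\mathcal M}\times_{\mathcal M_{\mathbb A}}\mathcal M_{\mathbb Q},$$
where
$$\widehat{\mathcal M}=\operatorname{Hom}(F,\widehat F),\qquad \mathcal M_{\mathbb Q}=\operatorname{Hom}(F,F_{\mathbb Q}),\qquad \mathcal M_{\mathbb A}=\operatorname{Hom}(F,(\widehat F)_{\mathbb Q}).$$
All three spaces are based at the image of the identity.

*The profinite term.* Since $H^2(F;\mathbb Q)=0$, we have $V_p^{W_p}=0$. Therefore
$$(L_p\otimes\mathbb Z/p^\infty)^{W_p}\cong H^1(W_p;L_p).$$
This is a finite $p$-group killed by $w$. By Theorem 2.2.2(3), each $Z_p$ is finite, and it is trivial unless $p$ divides $w$. So the base component of $\widehat{\mathcal M}$ is $BZ$, for the finite group $Z=\prod_pZ_p$.

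*The rational terms.* The homotopy groups of $F_{\mathbb Q}$ and $(\widehat F)_{\mathbb Q}$ are $\pi_*F\otimes\mathbb Q$ and $\pi_*F\otimes\mathbb A$. They lie in finitely many even degrees, and the rational cohomology of $F$ lies in even degrees. Induction over the Postnikov towers of the targets now gives the following.

- For odd $j$, both $\pi_j\mathcal M_{\mathbb Q}$ and $\pi_j\mathcal M_{\mathbb A}$ vanish.
- For even $j\geq2$, they have compatible finite filtrations, with quotients $H^{2d-j}(F;\pi_{2d}F\otimes\mathbb Q)$ and $H^{2d-j}(F;\pi_{2d}F\otimes\mathbb A)$ respectively.

Hence, for even $j\ge 2$, the map $\pi_j\mathcal M_{\mathbb Q}\to\pi_j\mathcal M_{\mathbb A}$ is an injection of rational vector spaces. Let $C_j$ be its cokernel. It vanishes for large $j$.

The Mayer–Vietoris sequence of the pullback gives
$$\pi_{2i}\operatorname{Aut}(F)=0\quad(i\geq1),\qquad \pi_{2i-1}\operatorname{Aut}(F)\cong C_{2i}\quad(i\geq2),\tag{4.1}$$
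together with an exact sequence $0\to C_2\to\pi_1\operatorname{Aut}(F)\to Z\to0$ of abelian groups. This sequence splits, since $C_2$ is divisible. We have proved 2, 3 and 4.

*The components.* Let $H$ be the rational cohomology of $F$ in degrees at most $2\max d_i$. We first show that $\pi_0\operatorname{Aut}(F)$ acts faithfully on $H$.

Let $\varphi$ act trivially on $H$, and hence on all of $H^*(F;\mathbb Q)$. Then $\varphi$ lies in the base component of $\mathcal M_{\mathbb Q}$, because $F_{\mathbb Q}$ is a product of Eilenberg–MacLane spaces. Let $\alpha_p$ be a lift of $\varphi_p$ to the torus. It fixes every $W_p$-invariant polynomial, so $\alpha_p\in W_p$ by Galois theory. By Theorem 2.2.2(2), $\varphi$ lies in the base component of $\widehat{\mathcal M}$. Since $\pi_1\mathcal M_{\mathbb A}=0$, it is homotopic to the identity.

Now let $\varphi$ be arbitrary, and put $m=w!$. For every $p$, the element $\alpha_p^m$ centralizes $W_p$. It therefore preserves the line $\operatorname{im}(1-\sigma)$ for each reflection $\sigma\in W_p$. These lines span $V_p$, because $V_p^{W_p}=0$. So $\alpha_p^m$ is diagonalizable over $\mathbb Q_p$, and so is the action of $\varphi^m$ on $H\otimes\mathbb Q_p$.

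The minimal polynomial of $\varphi^m$ on $H$ thus has distinct roots and splits over every $\mathbb Q_p$. By Chebotarev's theorem it splits over $\mathbb Q$. Its roots are units, since $\varphi$ preserves the integral lattice in $H$. They are therefore $\pm1$, and $\varphi^{2m}$ acts trivially.

So $\pi_0\operatorname{Aut}(F)$ is a torsion subgroup of some $\mathrm{GL}_k(\mathbb Z)$. By Minkowski's lemma it embeds in $\mathrm{GL}_k(\mathbb Z/3)$, and is finite. ∎

## 4.2 Towers of compact bundles

**Lemma 4.2.1.** *Let $Y$ be a closed manifold. Each of the following classes vanishes after pullback to some compact bundle over $Y$:*

1. *a class in $H^2(Y;W)$, for a lattice system $W$;*
2. *a class in $H^2(Y;A)$, for a local system $A$ of finite abelian groups;*
3. *a class in $H^{2j}(Y;V)$, for a constant rational vector space $V$ and $j\geq1$.*

*In cases 2 and 3 the bundle can be taken to be a tower of principal bundles with compact Lie structure groups.*

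*Proof.* For 1, let $\mathcal T$ be the sheaf of smooth sections of the flat torus bundle $(W\otimes\mathbb R)/W$. Then $H^2(Y;W)\cong H^1(Y;\mathcal T)$. A $\mathcal T$-torsor is a compact bundle, and it becomes trivial on its own total space.

For 2, pass to a finite Galois cover on which $A$ is constant. We may then assume $A=\mathbb Z/m$. The Bockstein of the class is a torsion element of $H^3(Y;\mathbb Z)$. By Serre's theorem [Gr, Théorème 1.6], it is the class of a principal $PU(k)$-bundle, and it vanishes on the total space. There our class lifts to an integral class, which vanishes on a principal circle bundle.

For 3, we have $H^{2j}(Y;V)=H^{2j}(Y;\mathbb Q)\otimes V$. Choose finitely many complex vector bundles generating $K^0(Y)$. They become trivial on the fibre product of their unitary frame bundles. The Chern character is a rational isomorphism, so all of $H^{2j}(Y;\mathbb Q)$ vanishes there. ∎

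*Proof of Theorem B.* The fibration is classified by a map $Y\to B\operatorname{Aut}(F)$, and we may assume that $Y$ is connected. By Proposition 4.1.1(1), after passing to a finite Galois cover of $Y$, the map lifts to the universal cover of $B\operatorname{Aut}(F)$.

This universal cover has finitely many non-zero homotopy groups, all in even degrees. Its $\pi_2$ is the sum of a finite group and a rational vector space. The others are rational vector spaces.

We now climb its Whitehead tower. The obstruction to each lift lies in some $H^{2j}(Y;\pi_{2j})$, with constant coefficients. By Lemma 4.2.1 it vanishes on a tower of principal bundles over $Y$, and we replace $Y$ by the top of that tower. The dimension of $Y$ grows at each step, but the number of steps depends only on $F$. At the end the classifying map factors through a contractible space. ∎

# 5. Presentations

## 5.1 Classes of degree three

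Let $B$ be a closed connected manifold and $V$ an arithmetic system on $B$.

**Definition 5.1.1.** A class $e\in H^3(B;V)$ is **decomposable** if $e=a\smile b$, for some arithmetic system $W$ and some classes $a\in H^1(B;\operatorname{Hom}(W,V))$ and $b\in H^2(B;W)$.

**Lemma 5.1.2.** *A class $e$ is decomposable if and only if it is killed by an injection $V\to V'$ into an arithmetic system. Consequently $e$ is decomposable in each of the following cases:*

1. *its image under some injection $V\to V_1$ of arithmetic systems is decomposable;*
2. *its pullback to some finite cover is decomposable.*

*Proof.* Extensions $0\to V\to V'\to W\to0$ are classified by classes $a\in H^1(B;\operatorname{Hom}(W,V))$. The connecting map of such an extension is, up to sign, cup product with $a$.

If $V'$ is arithmetic, so is its quotient $W$. If $W$ is arithmetic, then a non-zero multiple of $a$ is integral, so $V'$ is arithmetic. The first assertion now follows from the long exact sequence.

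Case 1 is then immediate. For case 2, let $\rho$ be the covering map, and let $\rho^*V\to V'$ be an injection killing $\rho^*e$. Then $V\to\rho_*V'$ is an injection killing $e$. ∎

**Proposition 5.1.3.** *Let $L$ be a lattice system on $B$. A class $e\in H^3(B;L)$ vanishes on some compact bundle over $B$ if and only if its image in $H^3(B;L\otimes\mathbb Q)$ is decomposable.*

*Proof.* Suppose that $e=a\smile b$ rationally. After rescaling we may take $b$ to be integral. By Lemma 4.2.1(1), $b$ vanishes on a compact bundle $Y$. On $Y$ we then have $me=0$ for some $m>0$. So $e$ is the Bockstein of a class in $H^2(Y;L/m)$. This class vanishes on a further compact bundle, by Lemma 4.2.1(2).

Conversely, let $f:M\to B$ be a compact bundle with $f^*e=0$. We may take $M$ connected. Then $f$ is a bundle with connected fibres over a finite cover of $B$. By Lemma 5.1.2(2), we may assume that the fibres of $f$ are connected.

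Put $V=L\otimes\mathbb Q$, $S^r=\operatorname{Sym}^rV$ and $\mathcal H^q=R^qf_*\mathbb Q$. These are arithmetic systems. Consider the Leray spectral sequences
$$E_2^{p,q}(r)=H^p(B;\mathcal H^q\otimes S^r)\Longrightarrow H^{p+q}(M;f^*S^r).$$
Their direct sum over $r$ is multiplicative.

We have $Rf_*f^*S^r\simeq Rf_*\mathbb Q\otimes S^r$. So $d_2:E_2^{1,q+1}(r)\to E_2^{3,q}(r)$ is, up to sign, cup product with the $k$-invariant of $Rf_*\mathbb Q$ in $H^2(B;\operatorname{Hom}(\mathcal H^{q+1},\mathcal H^q))$. Every class in the image of this differential is therefore decomposable.

The class $e\in E_2^{3,0}(1)$ does not survive. Its image in $E_3^{3,0}(1)$ is thus $d_3x$ for some
$$x\in E_3^{0,2}(1)\subset H^0(B;\mathcal H^2\otimes V),$$
where possibly $x=0$. The fibre is finite-dimensional, so there is a least $r\geq1$ with $x^r=0$. Then
$$0=d_3(x^r)=r\,x^{r-1}e\quad\text{in }E_3^{3,2r-2}(r).$$
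Hence $x^{r-1}e\in H^3(B;\mathcal H^{2r-2}\otimes S^r)$ lies in the image of $d_2$, and is decomposable.

This class is the image of $e$ under the map $V\to\mathcal H^{2r-2}\otimes S^r$ given by multiplication by the non-zero flat section $x^{r-1}$. That map is injective, because a symmetric algebra has no zero divisors. By Lemma 5.1.2(1), $e$ is decomposable. ∎

## 5.2 Increasing the connectivity

We use the following consequence of the Dwyer–Weiss–Williams index theorem.

**Theorem 5.2.1** ([WW, Corollary 5.2.5], [KW, Theorem H]). *Let $Z\to B$ be a fibration with homotopy finite fibres over a finite complex, and let $S$ be a connected finite complex of Euler characteristic zero. Then $Z\times S\to B$ is fibre homotopy equivalent to a bundle of compact smooth manifolds, possibly with boundary.*

**Proposition 5.2.2.** *Let $E\to B$ be a fibration over a closed connected manifold, with fibre $F=B\Lambda$ for a connected finite loop space $\Lambda$. Suppose there are a compact bundle $Y\to B$ and a map $Y\to E$ over $B$. Then for each $N$ there are a compact bundle $M\to B$ and a map $M\to E$ over $B$ which is $N$-connected on fibres.*

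*Proof.* We use Ganea's construction. Put $Y^{(1)}=Y$, and let $Y^{(k+1)}$ be the homotopy pushout of
$$Y^{(k)}\longleftarrow Y^{(k)}\times_EY\longrightarrow Y.$$
Let $P$ be the homotopy fibre of $Y\to E$. It is the total space of a fibration $\Lambda\to P\to Y_b$, where $Y_b$ is a fibre of $Y\to B$. So $P$ is non-empty and finitely dominated. The homotopy fibre of $Y^{(k)}\to E$ is the $k$-fold join of $P$. Hence $Y^{(k)}_b\to F$ is $(k-1)$-connected.

We claim that $Y^{(k)}_b$ is finitely dominated. If this holds for $k$, then $Y_b^{(k)}\times_FY_b$ is finitely dominated, since it fibres over $Y_b^{(k)}$ with fibre $P$. The pushout $Y_b^{(k+1)}$ is then finitely dominated as well.

Take $k\geq\max(3,N+1)$. Then $Y_b^{(k)}$ is simply connected, so it is homotopy finite by Wall's theorem. Apply Theorem 5.2.1 with $S$ a sphere of odd dimension greater than $N$. We obtain a bundle $Q\to B$ of compact manifolds and a map $Q\to E$ over $B$ which is $N$-connected on fibres. Since $B$ is a smooth manifold, we may take the bundle to be smooth.

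It remains to remove the boundary. Choose a smooth function $h:Q\to[0,\infty)$ which vanishes exactly on $\partial Q$, and has non-zero derivative along the fibres there. For $l>N$ put
$$M=\{(q,v)\in Q\times\mathbb R^l:\ |v|^2=h(q)\}.$$
This is a closed manifold, and $M\to B$ is a submersion. The fibre $M_b$ is the boundary of $Q_b\times D^l$ with corners rounded. So $M_b\to Q_b$ is $(l-1)$-connected, and the composite $M\to Q\to E$ has the required property. ∎

## 5.3 The presentation theorem

*Proof of Theorem C.* By Pardon's theorem [Pa, Corollary 1.3], we have $\mathscr O=P/U(m)$ for a closed manifold $P$. Fix $N\geq2$. Let $\mathrm{St}$ be the Stiefel manifold of orthonormal $m$-frames in $\mathbb C^{m+N}$, which is $2N$-connected. Put
$$B=P\times_{U(m)}\mathrm{St}.$$
Then $B$ is a closed connected manifold, and $B\to\mathscr O$ is a bundle with fibre $\mathrm{St}$.

This map induces an isomorphism on fundamental groups, and on cohomology with local coefficients in degrees at most $4$. So condition 3 holds if and only if the pullback $e\in H^3(B;L)$ of $e(\mathscr X)$ is rationally decomposable. Let $E\to B$ be the pullback of $\mathscr X$.

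(2) ⇒ (1) is clear.

(1) ⇒ (3). The space $M'=M\times_{\mathscr O}B$ is a bundle over $M$ with fibre $\mathrm{St}$, so it is a closed manifold. The projection $M'\to B$ is a submersion, and hence a compact bundle. The map $M'\to\mathscr O$ lifts to $\mathscr X$, so $e$ vanishes on $M'$. Now apply Proposition 5.1.3.

(3) ⇒ (2). By Proposition 5.1.3 there is a compact bundle $Y_1\to B$ on which $e$ vanishes. Choose a section of $E^{\mathrm{ab}}_{Y_1}$, and pull back $E_{Y_1}\to E^{\mathrm{ab}}_{Y_1}$ along it. By Lemma 2.2.1, the result is a fibration over $Y_1$ with fibre $B\Lambda'$, where $\Lambda'$ is a connected finite loop space with finite fundamental group.

By Theorem B, this fibration becomes trivial, and so has a section, on a compact bundle $Y\to Y_1$. The section gives a map $Y\to E$ over $B$. By Proposition 5.2.2, there are a compact bundle $M\to B$ and a map $M\to E$ over $B$ which is $N$-connected on fibres.

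The composite $M\to B\to\mathscr O$ is a submersion, and $M\to E$ lifts it to $\mathscr X$. Over a point $o$ of $\mathscr O$, the fibre of $B$ is $\mathrm{St}$ and the fibre of $E$ is $\mathrm{St}\times F$. Both maps in
$$M_o\to\mathrm{St}\times F\to F$$
are $N$-connected. So $M\to\mathscr X$ is an $N$-presentation. ∎

**Remark 5.3.1.** The foliation of $M$ has compact leaves. It is Riemannian, since a metric on $\mathscr O$ pulls back to a transverse metric. If $\mathscr X$ is truncated, then it is 2-truncated by Corollary 3.2.1. In that case a 3-presentation identifies $\mathscr X$ with the sheaf on $\mathscr O$ of 2-truncated homotopy types of the fibres $M_o$.

**Corollary 5.3.2.** *Let $\mathscr X$ be a compact connected ∞-orbifold.*

1. *If $\pi_1\Lambda$ is finite, then $\mathscr X$ has $N$-presentations for all $N$.*
2. *If $\mathscr O$ has finite fundamental group, then $\mathscr X$ has $N$-presentations for all $N$ if and only if $e(\mathscr X)$ vanishes rationally.*

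*Proof.* In case 1 we have $L=0$. In case 2, $H^1(\mathscr O;V)=0$ for every rational local system $V$. ∎

# 6. Examples

**Example 6.1 (An ∞-orbifold which is not a leaf space).** Let $\mathscr X\to S^3$ be the gerbe with stalk $K(\mathbb Z,2)$ classified by a generator of $H^3(S^3;\mathbb Z)$. It is a compact ∞-orbifold by Theorem A. By Corollary 5.3.2(2), it satisfies none of the conditions of Theorem C. So Pardon's theorem does not extend to higher orbifolds without a hypothesis.

**Example 6.2 (Gerbes over 3-manifolds).** Let $B$ be a closed connected oriented 3-manifold. Let $\mathscr X\to B$ be the gerbe with stalk $K(\mathbb Z,2)$ classified by a non-zero element of $H^3(B;\mathbb Z)$. Then $\mathscr X$ has presentations if and only if $\pi_1B$ is infinite.

The finite case is Corollary 5.3.2(2). If $\pi_1B$ is infinite, then geometrization and Agol's theorem provide a finite cover with positive first Betti number [Ag]. On that cover the class is rationally decomposable, by Poincaré duality. Lemma 5.1.2(2) and Theorem C now apply.

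**Example 6.3 (Isotropy which is not Lie).** Let $\Lambda$ be one of Rector's loop structures on $S^3$ [Re], or the finite loop space of [ABGP]. These have finite fundamental group. Every compact connected ∞-orbifold with stalk $B\Lambda$ therefore has $N$-presentations for all $N$.

**Example 6.4 (Lie isotropy, but no Lie groupoid).** Take $F=BSU(2)$. Its rational homotopy is $\mathbb Q$ in degree four, so (4.1) gives
$$\pi_4B\operatorname{Aut}(F)\cong\mathbb A/\mathbb Q\cong\widehat{\mathbb Z}/\mathbb Z.$$
This agrees with the computation of Dwyer and Mislin [DM]. The formula for $B\operatorname{Aut}(BG)$ recorded in [AG, Theorem 1.3] should thus be read after completion. We have used only the $p$-complete statement of that paper.

The group $\pi_0\operatorname{Aut}(F)$ is finite, and diffeomorphisms of $S^4$ act on $\pi_4$ by a sign. So there is a continuum of inequivalent ∞-orbifolds with 1-truncation $S^4$ and stalk $BSU(2)$.

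Only the product arises from a smooth gerbe with band $SU(2)$, since such gerbes are classified by $H^2(S^4;\mathbb Z/2)=0$. All of them have $N$-presentations for every $N$, by Corollary 5.3.2(1).

# Bibliography

[Ag] I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013).

[ABGP] K. Andersen, T. Bauer, J. Grodal and E. Pedersen, *A finite loop space not rationally equivalent to a compact Lie group*, Invent. Math. 157 (2004).

[AG] K. Andersen and J. Grodal, *The classification of 2-compact groups*, J. Amer. Math. Soc. 22 (2009), arXiv:math/0611437.

[C1] D. Carchedi, *Higher orbifolds and Deligne–Mumford stacks as structured infinity-topoi*, arXiv:1312.2204.

[C2] D. Carchedi, *On the homotopy type of higher orbifolds and Haefliger classifying spaces*, arXiv:1504.02394.

[DM] W. Dwyer and G. Mislin, *On the homotopy type of the components of $\mathrm{map}_*(BS^3,BS^3)$*, Lecture Notes in Math. 1298 (1987).

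[DW1] W. Dwyer and C. Wilkerson, *Homotopy fixed-point methods for Lie groups and finite loop spaces*, Ann. of Math. 139 (1994).

[DW2] W. Dwyer and C. Wilkerson, *The center of a $p$-compact group*, Contemp. Math. 181 (1995).

[Gr] A. Grothendieck, *Le groupe de Brauer I*, in Dix exposés sur la cohomologie des schémas, 1968.

[Ha] O. Harr, *Compact sheaves on a locally compact space*, Proc. Amer. Math. Soc. 153 (2025).

[HM] A. Henriques and D. Metzler, *Presentations of noneffective orbifolds*, Trans. Amer. Math. Soc. 356 (2004).

[KW] J. Klein and B. Williams, *The refined transfer, bundle structures and algebraic K-theory*, arXiv:0707.0250.

[HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, 2009.

[HA] J. Lurie, *Higher Algebra*, 2017.

[MW] L. Martini and S. Wolf, *Proper morphisms of ∞-topoi*, arXiv:2311.08051.

[MM] V. Mathai and R. Melrose, *Index and small bundle gerbes*, arXiv:2306.13234.

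[MN] C. McGibbon and J. Neisendorfer, *On the homotopy groups of a finite-dimensional space*, Comment. Math. Helv. 59 (1984).

[MS] M. Murray and D. Stevenson, *A note on bundle gerbes and infinite-dimensionality*, arXiv:1007.4922.

[Pa] J. Pardon, *Enough vector bundles on orbispaces*, Compos. Math. 158 (2022).

[Re] D. Rector, *Loop structures on the homotopy type of $S^3$*, Lecture Notes in Math. 249 (1971).

[Ro] D. M. Roberts, *Many finite-dimensional lifting bundle gerbes are torsion*, arXiv:2104.07936.

[Sa] I. Satake, *On a generalization of the notion of manifold*, Proc. Nat. Acad. Sci. U.S.A. 42 (1956).

[WW] M. Weiss and B. Williams, *Automorphisms of manifolds*, arXiv:math/0012101.
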